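\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\li}{{\lhd}}
\newcommand{\re}{{\rhd}}
\newcommand{\lw}{{\vdash}}
\newcommand{\rw}{{\dashv}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RFC}{\mathsf{RFC}}
\newcommand{\Tiled}{\mathsf{tiled}}
\newcommand{\Btiled}{\mathsf{btiled}}
\newcommand{\Lang}{\mathsf{Lang}}
\newcommand{\Cnt}{\mathsf{count}}
\newcommand{\cw}{\mathsf{w}}
\newcommand{\cn}{\mathsf{n}}
\newcommand{\ce}{\mathsf{e}}
\newcommand{\cs}{\mathsf{s}}
\newcommand{\hd}[1]{\langle #1\rangle}
\newcommand{\eex}{\qed}

\begin{document}

\title[Match Bounds and Sparse Tiling]{Match Bounds and Sparse Tiling for Termination
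of String Rewriting are Undecidable and Incomparable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is undecidable whether a string rewrite system is match-bounded.
This answers a question from 2004.
We then compare match bounds with sparse tiling:
each method remains undecidable on systems that the other one proves terminating.
To rule out tiling proofs, we introduce pseudo-loops,
which survive any sequence of tiling, mirroring, and rule removal by weights.
We also show that the widths of tiles form a strict hierarchy,
even if tiling is iterated, and that no sound extension
of match bounds, of tiling, or of matrix interpretations is decidable.
\end{abstract}

\maketitle

\section{Introduction}

Several methods for proving termination of string rewriting depend on a parameter:
a bound on match heights, a width of tiles, a dimension of matrices.
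If the search for a proof fails, a prover can raise the parameter or change the method.
So one would like to know whether some value of the parameter will succeed,
and whether one method makes another redundant.

The method of \emph{match bounds} is due to Geser, Hofbauer and Waldmann~\cite{GHW04}.
They showed that any given bound can be checked,
and left open whether the existence of a bound is decidable.
We prove that it is not (Section~\ref{sec:match}).
This holds for the basic method and for its refinement by forward closures.
It holds even for systems that are known to be terminating and confluent,
and in which both sides of each rule have length two.

The same authors introduced \emph{sparse tiling}~\cite{GHW20}.
This transformation replaces letters by factors of length $k$,
and discards factors that an approximation of reachability shows to be irrelevant.
It can be repeated, and combined with mirroring and with weights.
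They ask how it relates to match bounds, and how different widths relate to each other.
We answer both questions.

In Section~\ref{sec:pseudo} we give an obstruction to tiling proofs
that applies to all widths and to any number of repetitions.
It yields a match-bounded system of five rules that has no tiling proof.
In Section~\ref{sec:undec} we show that the existence of a tiling proof
is undecidable for systems with match bound~$5$.
Conversely, all systems of Section~\ref{sec:match} have tiling proofs of width~$2$.
So a certificate for one method does not enable us to decide the other.
In Section~\ref{sec:width} we give, for each $k\ge2$, a two-rule system
that is solved by one step of width $k$, and by no sequence of steps of smaller widths.
In Section~\ref{sec:other} we show that strengthening the methods
cannot restore decidability. That result also covers matrix interpretations.

Undecidability of one termination property in the presence of another
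was studied by Geser, Middeldorp, Ohlebusch and Zantema~\cite{GMOZ02}.
For term rewriting, the existence of polynomial interpretations~\cite{MM22}
and of linear interpretations~\cite{MMT24} is undecidable,
by reductions from Hilbert's tenth problem.
Durand and S\'enizergues~\cite{DS09} prove undecidability of their bottom-up classes,
which are also defined by annotating derivations.
There the problem is undecidable already for a fixed bound.
Our reductions start from known undecidability results on dominoes~\cite{Ber66,GK72,Kar92}
and on mortal Turing machines~\cite{Hoo66}.
Mortality was applied to boundedness of Datalog programs in~\cite{HKMV95}.
The use of left and right copies of tape letters to keep several heads apart
goes back to Huet and Lankford~\cite{HL78}.

\section{Motivating Examples}\label{sec:motiv}

We first show informally what each of the two methods fails to see.

\subsection{Grids}
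Consider the rule $hv\to vh$.
From $h^nv^n$ there is a derivation in which each $h$ crosses each $v$.
Give height $0$ to the initial letters, and let each reduct
be one higher than the lowest letter of its redex.
The crossing of the $i$-th $h$ from the right with the $j$-th $v$ from the left
then has height $\min(i,j)$. So heights are unbounded.
Sparse tiling has no difficulty here:
the right-hand sides of forward closures are the strings in $v^+h$,
and they avoid the factor $hv$.

Now let the letters $h$ and $v$ carry colours.
Each rule becomes a square with four coloured edges,
and a large height certifies that a large region can be covered by such squares.

\subsection{Parity}
Consider the system
\[
  P=\{\,pa\to bq,\quad qa\to bp,\quad p\rw\to c\rw,\quad
        bc\to ca,\quad \lw c\to\lw pa\,\}.
\]
A head moves between two walls $\lw$ and $\rw$.
On its way to the right it counts cells modulo~$2$,
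and it may turn only if the count is even.
At the left wall it adds a cell.
So two successive trips from the left wall cannot both end with a turn.
On the other hand, for odd $i$ and even $j$ there is a derivation, with four turns,
\begin{equation}\label{eq:parity}
  \lw\, b^i p\, a^j\, \rw \;\to_P^+\; \lw\, b^{i+1} p\, a^{j+1}\, \rw .
\end{equation}
If we look only at factors shorter than $i$ and $j$,
this derivation reproduces everything that it needs, just like a loop.
We will see that tiling never detects the difference.

\section{Preliminaries}\label{sec:prelim}

Alphabets and rewrite systems are finite, and left-hand sides are non-empty.
The empty string is $\epsilon$.
In a step $u\ell v\to_R urv$, the displayed occurrences of $\ell$ and $r$
are the \emph{redex} and the \emph{reduct}.
The \emph{mirror image} of $R$ is obtained by reversing both sides of each rule.

The set $\RFC(R)$ of \emph{right-hand sides of forward closures}
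is the least set that contains the right-hand sides of $R$,
is closed under $\to_R$, and contains $xr$ whenever it contains $x\ell_1$
for a rule $\ell_1\ell_2\to r$ with $\ell_1,\ell_2\neq\epsilon$.
A system $R$ terminates if and only if
no infinite derivation starts in $\RFC(R)$~\cite{Der81,GHW04}.

\subsection{Match Bounds}
In a derivation, the letters of the first string have \emph{height} $0$.
If the least height in a redex is $h$, then each letter of the reduct has height $h+1$.
We also call $h+1$ the height of the step.
A system is \emph{match-bounded by $c$ on $L$}
if all heights in derivations that start in $L$ are at most $c$.
We omit $c$ if some bound exists, and we omit $L$ if it is the set of all strings.
For given $R$ and $c$, it is decidable whether $R$ is match-bounded by $c$~\cite{GHW04}.

If $R$ is match-bounded by $c$ on $L$, then the lengths of derivations from $w\in L$
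are bounded linearly in $|w|$.
Indeed, let $m$ exceed the lengths of all right-hand sides,
and give weight $m^{c-h}$ to a letter of height $h$. Then each step loses weight.

We call $R$ \emph{RFC-match-bounded} if it is match-bounded on $\RFC(R)$.
Such a system terminates.
One can also count heights while the forward closure is being built.
That variant lies between match-boundedness and RFC-match-boundedness,
and our results hold for it as well.

\subsection{Tiling Proofs}
We follow~\cite{GHW20}. Let $k\ge1$. A \emph{$k$-tile} is a string of length $k$.
By $\Tiled_k(w)$ we denote the sequence of all factors of length $k$ of $w$,
from left to right. We regard it as a string whose letters are tiles.
With fresh end markers $\li,\re$, let
\[ \Btiled_k(w)=\Tiled_k(\li^{k-1}w\re^{k-1}). \]
For a set $T$ of $k$-tiles, let $\Lang(T)=\{w\in\Sigma^*\mid \Btiled_k(w)\in T^*\}$.
An \emph{instance} of a rule $\ell\to r$ is a rule
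\[ \Tiled_k(x\ell y)\to\Tiled_k(xry),\qquad
   x\in\li^*\Sigma^*,\quad y\in\Sigma^*\re^*,\quad |x|=|y|=k-1. \]
The system $\Btiled_T(R)$ consists of those instances of rules of $R$
that use only tiles from $T$. The following is immediate from these definitions.

\begin{lemma}\label{lem:step}
Let $u\ell v\to_R urv$ be a step between strings of $\Lang(T)$.
Then $\Btiled_k(u\ell v)$ rewrites to $\Btiled_k(urv)$
by an instance of $\ell\to r$ in $\Btiled_T(R)$,
with $|u|$ tiles to the left of the redex and $|v|$ tiles to its right. \qed
\end{lemma}

We call $T$ \emph{admissible} for $R$
if $\Lang(T)$ contains $\RFC(R)$ and is closed under $\to_R$.
The \emph{sparse set} $T_k(R)$ is the least set $T$ of $k$-tiles
such that $\Lang(T)$ contains the right-hand sides of $R$ and,
for all rules $\ell\to r$ and all $x,y$ as above,
\begin{itemize}
\item[(S1)] if $\Tiled_k(x\ell y)\in T^*$, then $\Tiled_k(xry)\in T^*$;
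\item[(S2)] if $\Tiled_k(x\ell_1\re^{k-1})\in T^*$ for a non-empty proper prefix
$\ell_1$ of $\ell$, then $\Tiled_k(xr\re^{k-1})\in T^*$.
\end{itemize}
This set is admissible. So is the set computed from overlap closures in~\cite{GHW20},
and so is the set of all tiles, which for $k=2$ corresponds to root labelling~\cite{SM08}.

\begin{definition}\label{def:proof}
A \emph{tiling proof} for $R$ is a sequence of the following transformations
that leads from $R$ to the empty system.
\begin{itemize}
\item \emph{Tiling}: replace $R$ by $\Btiled_T(R)$, for an admissible $T$.
\item \emph{Untiling}: keep the rules that have an instance in $\Btiled_T(R)$,
for an admissible $T$.
\item \emph{Mirroring}: replace $R$ by its mirror image.
\item \emph{Weights}: for a morphism $W:\Sigma^*\to(\NN,+)$
with $W(\ell)\ge W(r)$ for all rules, remove the rules with $W(\ell)>W(r)$.
\end{itemize}
A tiling or untiling step with $k$-tiles is a \emph{round} of \emph{width} $k$.
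\end{definition}

For $T=T_k(R)$, the first two transformations are
the algorithms \textsf{TRFC} and \textsf{TRFCU} of~\cite{GHW20}.
The tiling proofs that we construct use only these sets.
Our negative results hold for all admissible sets.

A system with a tiling proof terminates.
For if $R$ does not terminate, then it has an infinite derivation
inside $\Lang(T)$, for each admissible $T$.
By Lemma~\ref{lem:step}, a round preserves non-termination,
and so do the other two transformations.

\subsection{Dominoes}
To avoid a clash of names, we refer to Wang tiles as \emph{dominoes}.
A domino is a unit square with colours $(\cw,\cn,\ce,\cs)\in H\times V\times H\times V$
on its west, north, east and south edges, where $H$ and $V$ are disjoint.
A finite set $\tau$ of dominoes \emph{covers} a region of the square grid
if copies of its elements can be placed on the region, without rotation,
so that adjacent edges agree.
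By K\"onig's lemma, $\tau$ covers the plane if and only if it covers each finite square.
A covering of the plane is \emph{periodic}
if it has both a horizontal and a vertical period.
The set $\tau$ is \emph{deterministic}
if each of its elements is determined by $(\cw,\cn)$.
We use two refinements of Berger's theorem~\cite{Ber66}.

\begin{theorem}[Kari~\cite{Kar92}]\label{thm:kari}
It is undecidable whether a deterministic set of dominoes covers the plane.
\end{theorem}

\begin{theorem}[Gurevich and Koryakov~\cite{GK72}]\label{thm:gk}
No decidable class of domino sets contains all sets that do not cover the plane
and excludes all sets that have a periodic covering.
\end{theorem}

\section{Undecidability of Match-Boundedness}\label{sec:match}

We turn each domino into a crossing of two letters.
Further rules make all strings of colours available in forward closures.

\begin{definition}
For a set $\tau$ of dominoes, let
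\begin{align*}
  D_\tau &= \{\cw\cn\to\cs\ce \mid (\cw,\cn,\ce,\cs)\in\tau\},\\
  E_\tau &= D_\tau\cup\{\,fx'\to xf,\ \ x''g\to gx \mid x\in H\cup V\,\},
\end{align*}
where $f$, $g$ and all $x'$, $x''$ are fresh letters.
\end{definition}

\begin{proposition}\label{prop:domino-easy}
The system $E_\tau$ has a tiling proof with one round, of width $2$.
If $\tau$ is deterministic, then $E_\tau$ is confluent.
\end{proposition}
\begin{proof}
Weight $1$ for the primed letters, and $0$ for the others, leaves $D_\tau$.
The set $\li V\cup VV\cup VH\cup H\re$ contains the tiles
of the bordered right-hand sides of $D_\tau$, and it satisfies (S1) and (S2).
So $T_2(D_\tau)$ contains no tile from $HV$, and untiling removes all rules.

All left-hand sides of $E_\tau$ have length two,
and no letter occurs both as a first and as a second letter in them.
For deterministic $\tau$ they are pairwise distinct.
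So the terminating system $E_\tau$ has no critical pairs.
\end{proof}

\begin{proposition}\label{prop:domino-yes}
If $\tau$ covers the plane, then neither $E_\tau$ nor its mirror image
is RFC-match-bounded.
\end{proposition}
\begin{proof}
Take a covered $m\times m$ square.
Let $z$ consist of the colours of its west side, from bottom to top,
followed by the colours of its north side, from left to right.
Applying the rules of its dominoes row by row gives a derivation of $m^2$ steps from $z$,
and $|z|=2m$.
By the rules $fx'\to xf$, the set $\RFC(E_\tau)$ contains $(H\cup V)^+f$, hence $zf$.
So derivation lengths on $\RFC(E_\tau)$ are not linearly bounded.
For the mirror image, use the reverse of $z$, and the letter $g$.
\end{proof}

\begin{proposition}\label{prop:domino-no}
If $\tau$ does not cover the $m\times m$ square, then $E_\tau$ is match-bounded by $2m$.
\end{proposition}
\begin{proof}
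First consider a derivation of $D_\tau$.
In each string, number the letters from $H$ from right to left, and call them rows.
Number the letters from $V$ from left to right, and call them columns.
A step exchanges a row $i$ with a column $j$, and it preserves the numbering.
This happens at most once for each pair, so we can speak of the step $(i,j)$.

Suppose that step $(i,j)$ has height $h\ge2$.
Then both letters of its redex were created by steps of height at least $h-1$.
A row crosses consecutive columns in increasing order,
and a column crosses consecutive rows in increasing order.
So these two steps are $(i,j-1)$ and $(i-1,j)$.
The east colour of the first is the west colour of $(i,j)$,
and the south colour of the second is the north colour of $(i,j)$.

If $h\ge2m$, it follows by induction that for all $0\le\alpha,\beta<m$
the step $(i-\alpha,j-\beta)$ exists and has height at least $2m-\alpha-\beta\ge2$.
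The dominoes of these steps cover an $m\times m$ square.
Hence $D_\tau$ is match-bounded by $2m-1$.

Now consider a derivation of $E_\tau$.
Primed letters are never created, so the additional rules create letters of height $1$.
Erasing $f$, $g$ and all primes, and dropping the steps of the additional rules,
gives a derivation of $D_\tau$.
By induction, each colour letter is at most one higher
than its counterpart in that derivation.
\end{proof}

\begin{theorem}\label{thm:match}
Match-boundedness and RFC-match-boundedness are undecidable.
This holds even for confluent systems in which all sides of rules have length two,
and which have a tiling proof with one round of width $2$.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:domino-yes} and~\ref{prop:domino-no},
each of the two properties holds for $E_\tau$ if and only if $\tau$ does not cover the plane.
Apply Theorem~\ref{thm:kari} and Proposition~\ref{prop:domino-easy}.
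\end{proof}

Since each single bound can be checked, we get:

\begin{corollary}
The least match bound of a match-bounded system
is not bounded by any computable function of its size.
The systems that are not match-bounded are not recursively enumerable. \qed
\end{corollary}

In particular, no effective criterion for the absence of a match bound is complete.

\section{Pseudo-Loops}\label{sec:pseudo}

We now isolate the properties of derivation~\eqref{eq:parity} that defeat tiling.

\subsection{An Obstruction to Tiling Proofs}

Consider a derivation $w_0\to\dots\to w_n$
with $w_{i-1}=u_i\ell_iv_i$ and $w_i=u_ir_iv_i$.
Step $i$ is a \emph{left step} if $u_i=\epsilon$,
and a \emph{right step} if $v_i=\epsilon$.
The derivation is \emph{connected} if each redex, except for the first,
shares a position with the preceding reduct. That is,
\begin{equation}\label{eq:conn}
  \max(|u_i|,|u_{i+1}|)+\max(|v_i|,|v_{i+1}|)<|w_i| \qquad (1\le i<n).
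\end{equation}

\begin{definition}
A \emph{shuttle} is a connected derivation in which some left step precedes some right step,
and some right step precedes some left step.
\end{definition}

\begin{lemma}\label{lem:shuttle}
The last string of a shuttle of $R$ is in $\RFC(R)$.
\end{lemma}
\begin{proof}
Let step $i$ be a left step that precedes a right step.
For $j\ge i$, write $w_j=y_jz_j$ with $|z_j|=\min(|v_i|,\dots,|v_j|)$.
We show $y_j\in\RFC(R)$ by induction. We have $y_i=r_i$.
The prefix $y_j$ contains the reduct of step $j$,
so it shares a position with the next redex.
If that redex lies within $y_j$, then $y_j\to_R y_{j+1}$.
Otherwise, $y_j$ consists of $u_{j+1}$ and a non-empty proper prefix of $\ell_{j+1}$,
and $y_{j+1}=u_{j+1}r_{j+1}$.
In both cases $y_{j+1}\in\RFC(R)$.
Because of the right step, $z_n=\epsilon$.
\end{proof}

Let $\Cnt_k(w)$ denote the multiset of the tiles in $\Btiled_k(w)$.
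We write $+$ for the sum of multisets, and $\le$ for inclusion.

\begin{definition}
A \emph{pseudo-loop of order $K\ge1$} is a non-empty finite list of shuttles
$s_i\to^+t_i$ such that
\[ \sum_i\Cnt_K(s_i)\le\sum_i\Cnt_K(t_i). \]
\end{definition}

\begin{lemma}\label{lem:count}
For a pseudo-loop of order $K$, and $1\le k\le K$,
\begin{enumerate}
\item $\sum_i\Cnt_k(s_i)\le\sum_i\Cnt_k(t_i)$, and
\item $\sum_i\Cnt_{K-k+1}(\Btiled_k(s_i))\le\sum_i\Cnt_{K-k+1}(\Btiled_k(t_i))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Replacing each tile by its suffix of length $k$
turns $\Cnt_K(w)$ into $\Cnt_k(w)$ plus $K-k$ copies of $\re^k$.
The extra copies cancel, since both sums have the same number of terms.

(2) The string $\Tiled_k(\li^{K-1}w\re^{K-1})$ consists of $\Btiled_k(w)$,
preceded by $K-k$ tiles $\li^k$ and followed by $K-k$ tiles $\re^k$.
Regard these two tiles as the new end markers.
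Then applying $\Tiled_k$ to each element turns $\Cnt_K(w)$
into $\Cnt_{K-k+1}(\Btiled_k(w))$.
\end{proof}

\begin{proposition}\label{prop:survive}
Let $R$ have a pseudo-loop of order $K$.
After mirroring, after rule removal by weights, and after untiling with width $k\le K$,
there still is a pseudo-loop of order $K$.
After tiling with width $k\le K$, there is one of order $K-k+1$.
\end{proposition}
\begin{proof}
The definition of a pseudo-loop is symmetric under mirroring.

For weights, Lemma~\ref{lem:count}(1) with $k=1$ gives $\sum_iW(s_i)\le\sum_iW(t_i)$.
No step increases the weight, so no step of the pseudo-loop decreases it.
Hence none of its rules is removed.

Let $T$ be an admissible set of $k$-tiles.
By Lemma~\ref{lem:shuttle}, each $t_i$ is in $\Lang(T)$.
By Lemma~\ref{lem:count}(1), so is each $s_i$.
As $\Lang(T)$ is closed under rewriting, it contains all strings of all shuttles.
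By Lemma~\ref{lem:step}, untiling keeps all rules of the pseudo-loop,
and $\Btiled_k$ maps each shuttle to a derivation of $\Btiled_T(R)$.
This map preserves the numbers $|u_i|$ and $|v_i|$, and it does not shorten strings.
So it preserves left steps, right steps, and condition~\eqref{eq:conn}.
By Lemma~\ref{lem:count}(2), the images form a pseudo-loop of order $K-k+1$.
\end{proof}

\begin{theorem}\label{thm:pseudo}
A system that has pseudo-loops of all orders has no tiling proof.
\end{theorem}
\begin{proof}
Given a sequence of transformations, start with a pseudo-loop
whose order exceeds the sum of the widths of all rounds.
By Proposition~\ref{prop:survive}, the last system has a pseudo-loop, so it is not empty.
\end{proof}

\subsection{Head Systems}
Our examples simulate machines.
As derivations may start anywhere, we have to deal with strings that contain several heads.

A \emph{head system} has its alphabet partitioned
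into left letters $\Sigma_L$, heads $\Sigma_Q$, and right letters $\Sigma_R$,
such that both sides of each rule are in $\Sigma_L^*\Sigma_Q\Sigma_R^*$.
The \emph{territory} of an occurrence of a head
is the maximal factor from $\Sigma_L^*\Sigma_Q\Sigma_R^*$ that contains it.

\begin{lemma}\label{lem:territory}
A step of a head system rewrites one territory to a territory,
and leaves the other territories unchanged.
\end{lemma}
\begin{proof}
Territories are disjoint, and a redex lies in the territory of its head.
The rewritten factor is again in $\Sigma_L^*\Sigma_Q\Sigma_R^*$.
So it neither starts with a right letter nor ends with a left letter,
and no other territory extends into it.
It is still maximal, since its neighbouring letters are unchanged.
\end{proof}

So each derivation is an interleaving of independent derivations, one for each head.

\begin{theorem}\label{thm:five}
The system $P$ of Section~\ref{sec:motiv} is match-bounded by $5$,
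and it has no tiling proof.
\end{theorem}
\begin{proof}
This is a head system with left letters $\lw,b$, heads $p,q,c$, and right letters $a,\rw$.
Consider the steps of one head. Those that involve a wall are \emph{turns}.
Left and right turns alternate.
If a left turn is followed by a right turn,
then the left turn has produced a factor $\lw pa^n\rw$ with even $n$.
The next left turn produces $\lw pa^{n+1}\rw$, and no further turn is possible.
So there are at most four turns.

Cut the sequence of steps after each turn. This gives at most five \emph{phases}.
Each redex has one letter besides the head,
and this letter was not created in the same phase, since the head moves in one direction.
By induction, the steps of phase $j$ have height at most $j$.

Derivation~\eqref{eq:parity} is connected, as each step rewrites the only head.
Its turns are a right, a left, a right, and a left step. So it is a shuttle.
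For $i,j\ge K$, it changes $\Cnt_K$ by adding the tiles $b^K$ and $a^K$.
Hence it is a pseudo-loop of order $K$, and Theorem~\ref{thm:pseudo} applies.
\end{proof}

\begin{example}
In~\cite{GHW20}, tiling is also used for termination of $R$ relative to $S$.
The transformations then act on $R\cup S$, and they have to remove all rules that stem from $R$.
The proof of Proposition~\ref{prop:survive} preserves each step of a pseudo-loop.
So it rules out such a proof if the pseudo-loops use a rule of $R$.

This shows that it does not help to apply the dependency pairs transformation to $P$ first.
Depending on which end of a string is its root,
one of the pairs is $p\rw^\#\to c\rw^\#$ or $\lw^\#c\to\lw^\#pa$.
Marking the corresponding wall in~\eqref{eq:parity}
gives pseudo-loops of all orders that use this pair.
\eex
\end{example}

\section{Undecidability of Tiling Proofs}\label{sec:undec}

We now let the head lay one row of dominoes on each trip.
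Parity stops each real derivation after a few rows.
Tiling cannot see this, so it succeeds only if the dominoes themselves force a stop.

\begin{definition}
For a set $\tau$ of dominoes, the head system $G_\tau$ has the following letters,
for $v\in V$, $h\in H$, and $b,i\in\ZZ/2\ZZ$:
\begin{itemize}
\item left letters: the \emph{left cells} $\bar v_b$ and the walls $\lw_i$,
\item heads: $\hd{h,i}$, which moves right, and $\hd{h}$, which moves left,
\item right letters: the \emph{right cells} $v_b$ and the wall $\rw$.
\end{itemize}
We call $v$ the colour of the cell, and $b$ its \emph{mark}.
For each $(\cw,\cn,\ce,\cs)\in\tau$ and all $b,i$, there are the \emph{moves}
\[ \hd{\cw,i}\,\cn_b\to\bar\cs_b\,\hd{\ce,i+b},\qquad
   \bar\cn_b\,\hd{\ce}\to\hd{\cw}\,\cs_b . \]
For all $h,h'\in H$ and all $i$, there are the \emph{turns}
\[ \hd{h,0}\,\rw\to\hd{h'}\,\rw,\qquad
   \lw_i\,\hd{h}\to\lw_{i+1}\,\hd{h',i}. \]
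\end{definition}

\begin{proposition}\label{prop:g-match}
Each head makes at most four turns, and $G_\tau$ is match-bounded by $5$.
\end{proposition}
\begin{proof}
Marks never change.
A turn at $\lw_i$ can be followed by a right turn
only if $i$ is the sum of the marks between the two walls.
The next left turn is then at $\lw_{i+1}$, so it is the last turn.
Continue as in the proof of Theorem~\ref{thm:five}.
\end{proof}

\subsection{Periodic Coverings}

\begin{proposition}\label{prop:g-periodic}
If $\tau$ has a periodic covering, then $G_\tau$ has no tiling proof.
\end{proposition}
\begin{proof}
Number the rows of the covering from top to bottom, and let $q$ be a vertical period.
Fix a vertical strip whose width is a horizontal period.
Let $h_t$ be the colour of row $t$ at both borders of the strip.
Let $A_t$ be the string of right cells that spells the north colours of row $t$ in the strip,
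with mark $1$ on the first cell and mark $0$ on the others.
Let $\bar A_t$ be the corresponding string of left cells. Then
\[ \hd{h_t,i}A_t\to^+\bar A_{t+1}\hd{h_t,i+1},\qquad
   \bar A_t\hd{h_t}\to^+\hd{h_t}A_{t+1}. \]
Define
\[ x_t(\alpha,\beta)=\lw_0\,\bar A_{t+1}^{\alpha}\,\hd{h_t,0}\,A_t^{\beta}\,\rw . \]
Given $K$, take an even number $L>K$. We have
\begin{align*}
 x_t(L,L) &\to^+ \lw_0\,\bar A_{t+1}^{2L}\,\hd{h_{t+1}}\,\rw
           \to^+ \lw_1\,\hd{h_{t+2},0}\,A_{t+2}^{2L}\,\rw \\
          &\to^+ \lw_1\,\bar A_{t+3}^{2L}\,\hd{h_{t+3}}\,\rw
           \to^+ \lw_0\,\hd{h_{t+4},1}\,A_{t+4}^{2L}\,\rw .
\end{align*}
As $L-1$ and $L+1$ are odd, we can continue
to $x_{t+4}(L-1,L+1)$, and also to $x_{t+4}(L+1,L-1)$.
Both derivations are shuttles. Take both, for each $0\le t<q$.

For $\alpha\ge K$, increasing $\alpha$ by one adds to $\Cnt_K(x_t(\alpha,\beta))$
a multiset that depends only on $t$. The same holds for $\beta$. Therefore
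\[ \Cnt_K(x_t(L-1,L+1))+\Cnt_K(x_t(L+1,L-1))=2\cdot\Cnt_K(x_t(L,L)). \]
Since $x_{t+q}=x_t$, the $2q$ shuttles form a pseudo-loop of order $K$.
Apply Theorem~\ref{thm:pseudo}.
\end{proof}

\subsection{Local Potentials}

We call $\Psi:\Sigma^*\to\NN$ \emph{local} if there is a radius $\rho$
such that $\Psi(w)$ is a sum, over the positions of $w$, of natural numbers
that depend only on the factor of length $2\rho+1$ of $\li^\rho w\re^\rho$
centred at that position.

\begin{lemma}\label{lem:local}
Let $\Psi_1,\dots,\Psi_m$ be local, and let each step of $R$
decrease $(\Psi_1,\dots,\Psi_m)$ lexicographically.
Then $R$ has a tiling proof with one round.
\end{lemma}
\begin{proof}
Take a common radius $\rho$, and $k=2\rho+1$.
There are weights $W_j$ on $k$-tiles with $\Psi_j(w)=W_j(\Btiled_k(w))$.
Consider an instance $\Tiled_k(x\ell y)\to\Tiled_k(xry)$.
Deleting the end markers from $x\ell y$ and $xry$ gives a step $w\to_Rw'$,
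and $\Btiled_k(w)$ rewrites to $\Btiled_k(w')$ by this very instance.
So each instance decreases $(W_1,\dots,W_m)$ lexicographically.
After tiling with $T_k(R)$, the weights $W_1,\dots,W_m$, in this order, remove all rules.
\end{proof}

\begin{proposition}\label{prop:g-none}
If $\tau$ does not cover the plane, then $G_\tau$ has a tiling proof with one round.
\end{proposition}
\begin{proof}
Choose $N\ge2$ such that $\tau$ does not cover the $N\times N$ square.
A \emph{window} is a factor that consists of $N$ left cells, or of $N$ right cells,
or of $j$ left cells, a head, and $N-j$ right cells, where $0<j<N$.
The cells \emph{behind} a right-moving head
are the consecutive left cells immediately to its left.
Those behind a left-moving head are the consecutive right cells immediately to its right.

For a window and $m\ge1$, consider a rectangle of $m$ rows, with one column for each cell.
If the window contains a head,
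remove the top square from the columns of the cells behind it.
We say that the window \emph{admits} $m$ if $\tau$ covers this region such that
\begin{itemize}
\item the top edge of each non-empty column has the colour of its cell, and
\item if there is a head, the vertical edge of the top row at its position
has the colour of the head.
\end{itemize}
Each window admits $0$.
The \emph{depth} of a window is the largest number that it admits.
It is at most $N$, since all rows but the first are complete.
Let $\Psi_1(w)$ be the sum of the depths of all occurrences of windows in $w$.
This function is local.

A turn changes no window.
For a move, the windows before and after the step correspond to each other
if we identify a window by its $N$ cells.
Those that do not contain the rewritten cell are unchanged.
Consider a window that contains it, and that admits $m$ after the step.
Take a covering that shows this, and put the domino of the step
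on top of the column of the rewritten cell. There are two cases.
\begin{itemize}
\item The head is inside the window after the step.
Then the new covering shows that the window admitted $m$ before the step.
(For $m=0$ there is nothing to show.)
\item The step takes the head out of the window.
Then we have added one square on top of a full rectangle of $m$ rows,
and the window admitted $m+1$ before the step.
\end{itemize}
So $\Psi_1$ never increases.
It decreases in each move of a head that has at least $N-1$ cells behind it,
because then the second case occurs.

Call all other moves, and all turns, \emph{early}.
Each move increases the number of cells behind the head,
so a phase contains at most $N-1$ early moves and one turn.
By Proposition~\ref{prop:g-match}, a head makes at most $5N$ early steps.
For an occurrence of a head, take the maximal length of a derivation
from its territory that consists of early steps only.
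This number depends only on the letters within distance $6N$ of the head.
Let $\Psi_2(w)$ be the sum of these numbers over all heads in $w$.
Then $\Psi_2$ is local, and by Lemma~\ref{lem:territory} each early step decreases it.
Apply Lemma~\ref{lem:local} to $(\Psi_1,\Psi_2)$.
\end{proof}

\begin{theorem}\label{thm:tiling}
The existence of a tiling proof is undecidable,
even for systems that are match-bounded by $5$
and in which all sides of rules have length two.
The same holds for tiling proofs with at most $n$ rounds, for each fixed $n\ge1$.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:g-match}, \ref{prop:g-periodic} and~\ref{prop:g-none},
a decision procedure, applied to $G_\tau$, would contradict Theorem~\ref{thm:gk}.
\end{proof}

For a given $k$, the set $T_k(R)$ is computable,
and linear programming decides whether weights can empty the tiled system.
So the least width for which this succeeds has no computable bound in terms of $R$.

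\section{Widths and Rounds}\label{sec:width}

Tiling $k-1$ times with width $2$ produces letters that encode factors of length $k$.
One might therefore expect that rounds can be traded for width.
This fails in both directions.

\begin{theorem}\label{thm:width}
Let $k\ge2$ and $t=k-2$. The system
\[ B_k=\{\,a^{t+1}cb^t\to a^tcb^{t+1},\quad a^tdb^{t+1}\to a^{t+1}db^t\,\} \]
is emptied by one untiling step of width $k$.
It has no tiling proof in which all rounds have width less than $k$.
\end{theorem}
\begin{proof}
Build $T_k(B_k)$ from the tiles of the bordered right-hand sides by applying (S1) and (S2).
We claim that the following holds throughout:
the tiles $a^{t+1}c$ and $db^{t+1}$ are absent,
and each tile with exactly one $\re$ is $b^{t+1}\re$ or $db^t\re$.
This is true initially. As long as it holds, (S1) does not apply.
For (S2), the string $x\ell_1$ has to end in $b^{t+1}$ or in $db^t$,
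which forces $\ell_1=a^tdb^t$.
So the new tiles are those of $xa^{t+1}db^t\re^{k-1}$.
Each of them ends to the right of $x$, so the claim is preserved.
Hence no rule has an instance over $T_k(B_k)$.

For the second statement, let $K\ge1$, and consider the two rules
\begin{align*}
  \gamma_K&:\ \Tiled_K(a^{K+t}\,c\,b^{K+t-1})\to\Tiled_K(a^{K+t-1}\,c\,b^{K+t}),\\
  \delta_K&:\ \Tiled_K(a^{K+t-1}\,d\,b^{K+t})\to\Tiled_K(a^{K+t}\,d\,b^{K+t-1}).
\end{align*}
We have $B_k=\{\gamma_1,\delta_1\}$.
We show that each system obtained from $B_k$ with widths less than $k$
contains $\gamma_K$ and $\delta_K$ for some $K$, up to renaming and mirroring.
The argument is symmetric, so we ignore mirroring.

The rule $\gamma_K$ trades one letter $a^K$ for one letter $b^K$,
and $\delta_K$ does the converse. So weights remove neither.

Now consider a round of width $m\le t+1$, and let $K'=K+m-1$.
Identify a string $z$ of length $K'$ with the $m$-tile $\Tiled_K(z)$.
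Then $\gamma_{K'}$ and $\delta_{K'}$ are the instances of $\gamma_K$ and $\delta_K$
for the contexts $x=(a^K)^{m-1}$ and $y=(b^K)^{m-1}$.
They use the tiles $a^{K'}$, $b^{K'}$, $a^icb^j$ and $a^idb^j$, where $i+j=K'-1$.
Since $K'\le K+t$, each of these is a factor
of $a^{K+t-1}cb^{K+t}$ or of $a^{K+t}db^{K+t-1}$.
So it occurs in the right-hand side of $\gamma_K$ or of $\delta_K$,
and it belongs to each admissible set.
Hence untiling keeps $\gamma_K$ and $\delta_K$,
and tiling produces $\gamma_{K'}$ and $\delta_{K'}$.
\end{proof}

\begin{example}\label{ex:rounds}
The system $X=\{ab\to baa,\ dc\to ccd\}$ has a tiling proof with two rounds of width $2$.
The tiles of $T_2(X)$ that contain $c$ or $d$ are $\li c$, $cc$, $cd$ and $d\re$.
So untiling removes the second rule.
The mirror image of the first rule is a renaming of the second,
and it is removed in the same way.

There is no tiling proof with fewer rounds, of any width.
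Weights remove no rule of $X$, and $X$ is a renaming of its mirror image.
The string $(ba)^na$ is in $\RFC(X)$,
and it rewrites to $b^na^{2^n}$ in $2^n-n-1$ steps.
By Lemma~\ref{lem:step}, these derivations survive the first round.
But a system that is emptied by weights and mirroring has linear derivation lengths,
since a suitable positive linear combination of the weights decreases in each step.

The same derivations show that neither $X$ nor its mirror image is RFC-match-bounded.
\eex
\end{example}

\section{Stronger Methods}\label{sec:other}

An undecidable sufficient condition may still be contained in a decidable one.
We show that this does not happen here.

A \emph{matrix interpretation} for $R$~\cite{HW06}
is a morphism $[\cdot]$ from strings to $d\times d$ matrices over $\NN$ such that
$[x]_{1,1}\ge1$ and $[x]_{d,d}\ge1$ for each letter $x$,
and for each rule, $[\ell]\ge[r]$ holds entrywise and $[\ell]_{1,d}>[r]_{1,d}$.
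Its existence implies termination.

\begin{theorem}\label{thm:all}
Let $\mathcal C$ be a class of terminating string rewrite systems.
Suppose that $\mathcal C$ contains each system that has all three of these properties:
it is match-bounded, it has a tiling proof with one round,
and it has a matrix interpretation.
Then membership in $\mathcal C$ is undecidable.
\end{theorem}

A deterministic Turing machine is \emph{mortal} if it halts from each configuration,
with any state and any contents of its two-way infinite tape.
Mortality is undecidable~\cite{Hoo66}.
By compactness, for a mortal machine there is a bound $N\ge1$ on the lengths of all runs.

\begin{definition}
For a machine $M$, the head system $R_M$ has left letters $\lw$ and $\bar c$,
and right letters $\rw$ and $c$, for each tape symbol $c$.
It has heads $\overrightarrow{q}$ and $\overleftarrow{q}$ for each state $q$.
Suppose that $M$, on reading $c$ in state $q$, writes $c'$ and enters state $p$.
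Let $o=\bar{c'}\,\overrightarrow{p}$ if it moves right,
and $o=\overleftarrow{p}\,c'$ if it moves left.
Then $R_M$ contains the rules
\[ \overrightarrow{q}\,c\to o,\qquad \bar c\,\overleftarrow{q}\to o,\qquad
   \overrightarrow{q}\,\rw\to o\,\rw,\qquad \lw\,\overleftarrow{q}\to\lw\,o . \]
\end{definition}

The arrow points to the scanned cell. At a wall, the symbol in a new cell is guessed.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Each run of $M$ from state $q$ is simulated, step by step,
by a derivation from $\lw\overrightarrow{q}\rw$.
So $R_M\notin\mathcal C$ if $M$ is not mortal.
Now let $M$ be mortal, with bound $N$.
It remains to show that $R_M$ has the three properties.

The steps of one head describe a run of $M$.
Its initial tape consists of the cells of the territory up to the nearest walls,
extended by the guessed symbols.
So each head makes at most $N$ steps.
These touch only letters within distance $N$ of its initial position,
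where a letter is \emph{touched} if it is part of some redex.

\emph{Match bound.}
The $j$-th step of a head has height at most $j$. So $R_M$ is match-bounded by $N$.

\emph{Tiling proof.}
Let $\Psi(w)$ be the sum, over all heads in $w$,
of the maximal length of a derivation from the territory of that head.
This function is local, and by Lemma~\ref{lem:territory} each step decreases it.
Apply Lemma~\ref{lem:local}.

\emph{Matrix interpretation.}
As index set, take the disjoint union of the set of strings $u\in\Sigma_L^*$
and the set of strings $v\in\Sigma_R^*$, both of length at most $N$.
The first index $\iota$ is the empty left string,
and the last index $\omega$ is the empty right string.
For $z\in\Sigma_L^*\Sigma_Q\Sigma_R^*$, let $\nu(u,z,v)$ be the number
of non-empty derivations from $uzv$ that touch all letters of $u$ and of $v$.
For each letter $x$, put $[x]_{\iota,\iota}=[x]_{\omega,\omega}=1$.
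As far as the indices exist, put
\[ [x]_{u,ux}=1\ \ (x\in\Sigma_L),\qquad
   [x]_{u,v}=\nu(u,x,v)\ \ (x\in\Sigma_Q),\qquad
   [x]_{xv,v}=1\ \ (x\in\Sigma_R). \]
All other entries are $0$.

Let $z=z_1hz_2$ be a side of a rule, with head $h$.
Multiplying out, we find $[z]_{\iota,\iota}=[z]_{\omega,\omega}=1$ and
\[ [z]_{u,v}=\sum_{u',v'}\nu(u',h,v'), \]
and all other entries are $0$.
In the sum, $u'=uz_1$ if $u$ is non-empty, and otherwise $u'$ ranges over the suffixes of $z_1$.
Likewise $v'=z_2v$ if $v$ is non-empty, and otherwise $v'$ ranges over the prefixes of $z_2$.
The letters of $uzv$ that a non-empty derivation touches form an interval around $h$.
The sum classifies derivations by this interval.
Terms with $|u'|>N$ or $|v'|>N$ vanish. So $[z]_{u,v}=\nu(u,z,v)$.

For a rule $\ell\to r$, prefixing the step $u\ell v\to urv$
maps the derivations counted by $\nu(u,r,v)$
injectively to those counted by $\nu(u,\ell,v)$.
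For $u=v=\epsilon$, the one-step derivation $\ell\to r$ is not in the image.
Hence $[\ell]\ge[r]$ and $[\ell]_{\iota,\omega}>[r]_{\iota,\omega}$.
\end{proof}

In particular, it is undecidable whether a string rewrite system
has a matrix interpretation of some dimension.

\section{Conclusion}

We have shown that match-boundedness is undecidable,
and that match bounds and sparse tiling are incomparable in a strong sense:
each is undecidable on systems that the other proves terminating.
For tiling, neither width nor repetition can replace the other.
So a prover needs both methods, unbounded widths, and repetition to retain their full power,
and it cannot compute when to give up.

Some questions remain.
We do not know whether each match-bounded system without a tiling proof
has pseudo-loops of all orders.
Also, our reductions use an unbounded number of rules.
They do not decide whether match-boundedness is decidable for one-rule systems,
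and they leave open the termination problem for one rule, cf.~\cite{Kfo26}.

\begin{thebibliography}{GMOZ02}

\bibitem[Ber66]{Ber66}
R.~Berger.
The undecidability of the domino problem.
\emph{Memoirs of the American Mathematical Society}, 66, 1966.

\bibitem[Der81]{Der81}
N.~Dershowitz.
Termination of linear rewriting systems.
In \emph{ICALP 1981}, LNCS 115, pages 448--458. Springer, 1981.

\bibitem[DS09]{DS09}
I.~Durand and G.~S\'enizergues.
Bottom-up rewriting for words and terms.
arXiv:0903.2554, 2009.

\bibitem[GHW04]{GHW04}
A.~Geser, D.~Hofbauer, and J.~Waldmann.
Match-bounded string rewriting systems.
\emph{Applicable Algebra in Engineering, Communication and Computing}, 15:149--171, 2004.

\bibitem[GHW20]{GHW20}
A.~Geser, D.~Hofbauer, and J.~Waldmann.
Sparse tiling through overlap closures for termination of string rewriting.
arXiv:2003.01696, 2020. Preliminary version in \emph{FSCD 2019}.

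\bibitem[GK72]{GK72}
Yu.~Sh. Gurevich and I.~O. Koryakov.
Remarks on Berger's paper on the domino problem.
\emph{Siberian Mathematical Journal}, 13:319--321, 1972.

\bibitem[GMOZ02]{GMOZ02}
A.~Geser, A.~Middeldorp, E.~Ohlebusch, and H.~Zantema.
Relative undecidability in term rewriting I: The termination hierarchy.
\emph{Information and Computation}, 178:101--131, 2002.

\bibitem[HKMV95]{HKMV95}
G.~G. Hillebrand, P.~C. Kanellakis, H.~G. Mairson, and M.~Y. Vardi.
Undecidable boundedness problems for Datalog programs.
\emph{Journal of Logic Programming}, 25:163--190, 1995.

\bibitem[HL78]{HL78}
G.~Huet and D.~S. Lankford.
On the uniform halting problem for term rewriting systems.
Rapport Laboria 283, IRIA, 1978.

\bibitem[Hoo66]{Hoo66}
P.~K. Hooper.
The undecidability of the Turing machine immortality problem.
\emph{Journal of Symbolic Logic}, 31:219--234, 1966.

\bibitem[HW06]{HW06}
D.~Hofbauer and J.~Waldmann.
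Termination of string rewriting with matrix interpretations.
In \emph{RTA 2006}, LNCS 4098, pages 328--342. Springer, 2006.

\bibitem[Kar92]{Kar92}
J.~Kari.
The nilpotency problem of one-dimensional cellular automata.
\emph{SIAM Journal on Computing}, 21:571--586, 1992.

\bibitem[Kfo26]{Kfo26}
A.~Kfoury.
String rewriting systems: Brief introduction and sample of open problems.
arXiv:2608.19397, 2026.

\bibitem[MM22]{MM22}
F.~Mitterwallner and A.~Middeldorp.
Polynomial termination over $\mathbb{N}$ is undecidable.
In \emph{FSCD 2022}, LIPIcs 228, pages 27:1--27:17, 2022.

\bibitem[MMT24]{MMT24}
F.~Mitterwallner, A.~Middeldorp, and R.~Thiemann.
Linear termination is undecidable.
In \emph{LICS 2024}. ACM, 2024.

\bibitem[SM08]{SM08}
C.~Sternagel and A.~Middeldorp.
Root-labeling.
In \emph{RTA 2008}, LNCS 5117, pages 336--350. Springer, 2008.

\end{thebibliography}

\end{document}
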